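\documentclass[reqno,centertags,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wti}{\widetilde}
\newcommand{\veps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[thm]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title[A short existence proof]{A short existence proof for dispersion and diffraction management solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the theorems of Hundertmark and Lee on the existence of maximizers for the dispersion and diffraction management functionals with zero average dispersion. In the continuous case everything follows from one inequality, which is obtained by applying Plancherel's theorem three times. No Strichartz estimate, tightness bound or profile decomposition is used. The hypotheses are also weakened: a square integrable density suffices on the line, and any finite measure suffices on the lattice.
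\end{abstract}

\maketitle

\section{Introduction}

\subsection{The variational problems}
We study the maximization problem
\begin{equation}\label{eq:max}
 P_\lambda:=\sup\big\{\calQ(f,f,f,f):\ f\in H,\ \|f\|^2=\lambda\big\},\qquad \lambda>0,
\end{equation}
for the functional
\begin{equation}\label{eq:calQ}
 \calQ(f_1,f_2,f_3,f_4):=\iint \ol{U_tf_1}\;U_tf_2\;\ol{U_tf_3}\;U_tf_4\;dx\,\mu(dt),
\end{equation}
where $\mu$ is a non-negative Borel measure on $\R$. In the \emph{continuous case} $H=L^2(\R)$ and $U_t=e^{it\partial_x^2}$. In the \emph{discrete case} $H=l^2(\Z)$, $dx$ is the counting measure, and $U_t=e^{it\Delta}$ with $\Delta f(x)=f(x+1)-2f(x)+f(x-1)$. We write $\|\cdot\|$ for the norm of $H$, and the scalar product $\la\cdot,\cdot\ra$ is anti-linear in its first entry. The Euler--Lagrange equation of \eqref{eq:max},
\begin{equation}\label{eq:EL}
 \omega\la g,f\ra=\calQ(g,f,f,f)\qquad\text{for all } g\in H,
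\end{equation}
is the dispersion management equation on $\R$ and the diffraction management equation on $\Z$. Its origin in optics is recalled in Section \ref{sec:optics}.

The difficulty is that \eqref{eq:max} is invariant under the unitary operators
\begin{equation}\label{eq:tau}
\begin{aligned}
 (\tau_zf)(x)&:=e^{ikx}f(x-y), && z=(y,k)\in\R^2 && \text{(continuous case)},\\
 (\tau_zf)(x)&:=f(x-z), && z\in\Z && \text{(discrete case)},
\end{aligned}
\end{equation}
so that the weak limit of a maximizing sequence may be zero.

For the uniform distribution on $[0,1]$, maximizers were found by Kunze \cite{Kunze} in the continuous case, using concentration compactness twice, and by Stanislavova \cite{Stan} in the discrete case, using Ekeland's principle. Hundertmark and Lee \cite[Theorems 1.1 and 1.2]{HL} treated densities $\psi\in L^2\cap L^4\cap L^4(t^2dt)$ on the line and finite measures of bounded support on the lattice. From the Strichartz inequality, bilinear estimates and the pseudo-conformal symmetry they derive bounds on the tails of near maximizers, and from these, tightness in position and in frequency. Choi, Hundertmark and Lee \cite{CHL,CHLd} extended this method to general non-linearities; for \eqref{eq:calQ} their continuous result requires $\psi\in L^{2+\delta}$ with compact support. Saturated non-linearities are treated in \cite{HLRZ}, with the help of Ekeland's principle.

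The proof given here differs from these in three respects.
\begin{enumerate}
\item[1)] On the line, a single inequality, Lemma \ref{lem:key}, shows that the functional is bounded, that maximizing sequences do not vanish, and that they do not split. On the lattice these facts follow directly from unitarity and dominated convergence.
\item[2)] Position and frequency are handled together, and no function is ever cut into pieces with separated supports. One weak limit is all that we extract.
\item[3)] Beyond basic integration and Hilbert space theory, the only tool is Plancherel's theorem.
\end{enumerate}

We prove the following two statements, which contain those of \cite{HL}.

\begin{thm}[Existence, continuous case]\label{thm:cont}
Let $\mu(dt)=\psi(t)\,dt$ with $0\le\psi\in L^2(\R)$, $\psi\ne0$, and let $\lambda>0$. Then $0<P_\lambda<\infty$ and the supremum \eqref{eq:max} is attained. Every maximizer solves \eqref{eq:EL} with $\omega=P_\lambda/\lambda>0$. Moreover, for every maximizing sequence $(f_n)$ there are $z_n$ such that $(\tau_{z_n}^{-1}f_n)$ is relatively compact in $H$.
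\end{thm}

\begin{thm}[Existence, discrete case]\label{thm:discr}
In the discrete case, all conclusions of Theorem \ref{thm:cont} hold for every finite measure $\mu\neq0$.
\end{thm}

\begin{remarks}
(i) The assumption $\mu\ne0$ is implicit in \cite{HL}, since $\omega>0$ fails without it. We are not aware of an earlier existence proof under the sole condition $\psi\in L^2$.

(ii) The exponent $2$ cannot be lowered. The density $\psi(t)=t^{-1/2}\mathbf 1_{(0,1]}(t)$ lies in $L^p$ for all $1\le p<2$. For this density the norm preserving dilation $f_s(x)=s^{-1/2}f(x/s)$ gives
\[
 \calQ(f_s,f_s,f_s,f_s)=\int_0^{s^{-2}}\|U_tf\|_{L^4}^4\,t^{-1/2}\,dt .
\]
Any finite positive value of the functional is thus strictly increased by taking $s<1$, so $P_\lambda$ is infinite or not attained.

(iii) Our starting point is that the continuous functional is a weighted $L^2$ norm of the ambiguity function, see \eqref{eq:weight}. The closest work in method is therefore that of Nicola, Romero and Trapasso \cite{NRT}, who maximize $L^p$ norms of the ambiguity function over sets of finite measure. They combine a profile decomposition with a modulation space estimate of Cordero and Nicola. Controlling vanishing through the supremum of a short-time Fourier transform is an idea already present there.

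(iv) The final step, from a non-zero weak limit to strong convergence, is the missing mass argument of Lieb \cite{Lieb} and Br\'ezis and Lieb \cite{BL}; see also \cite{FVV}. In place of almost everywhere convergence we use a pointwise splitting inequality of the kind employed in \cite{CHL,CHLd}. The identities in Appendix \ref{app} are classical. What we add is their combination in Lemma \ref{lem:key}.
\end{remarks}

Section \ref{sec:existence} contains the key inequality, its consequences, and the proof of both theorems. The three applications of Plancherel's theorem are carried out in Appendix \ref{app}.

\subsection{The connection with non-linear optics}\label{sec:optics}
This subsection is not used in the proofs. Pulses in a fiber with strong dispersion management and zero average dispersion are modeled by
\[
 i\partial_su=-\veps^{-1}d_0(s/\veps)\,\partial_x^2u-|u|^2u ,
\]
where $s$ is the distance along the fiber and $d_0$ is periodic with mean zero. Let $\mu$ be the image of the normalized Lebesgue measure on one period under a primitive of $d_0$. Averaging over the fast oscillations leads to the equation of Gabitov and Turitsyn \cite{GT},
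\[
 i\partial_sv=-\int U_t^{-1}\big(|U_tv|^2U_tv\big)\,\mu(dt),
\]
and $v=e^{i\omega s}f$ solves it exactly when $f$ solves \eqref{eq:EL}. Waveguide arrays lead in the same way to the discrete problem \cite{AM}. If $d_0$ changes sign finitely often per period and both $d_0$ and $1/d_0$ are locally integrable, then $\mu$ has a density in $L^2$, see \cite[Section 1.2]{CHL}. Theorem \ref{thm:cont} covers all such profiles.

\section{The existence proof}\label{sec:existence}
We abbreviate
\[
 I(f,g):=\iint|U_tf|^2|U_tg|^2\,dx\,\mu(dt),\qquad Q(f):=I(f,f),\qquad P:=P_1 .
\]
By homogeneity $P_\lambda=P\lambda^2$ and $Q(f)\le P\|f\|^4$. Let $\gamma(x)=\pi^{-1/4}e^{-x^2/2}$ in the continuous case and $\gamma=\delta_0$ in the discrete case, and put
\[
 \wti f(z):=\la\tau_z\gamma,f\ra ,\qquad\text{so that}\quad |\wti f(z)|\le\|f\| .
\]
On the lattice $\wti f$ is just $f$. On the line we equip $\R^2$ with the measure $dz=dy\,dk/(2\pi)$ and use the ambiguity function
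\[
 A(f,g)(z):=\la\tau_zg,f\ra=\int e^{-ikx}f(x)\ol{g(x-y)}\,dx .
\]
Thus $\wti f=A(f,\gamma)$, and a Gaussian integral gives
\[
 G(z):=|A(\gamma,\gamma)(z)|^2=e^{-(y^2+k^2)/2}>0 .
\]
Lemma \ref{lem:identities} provides, for all $f,g\in L^2(\R)$ and $t\in\R$, the identities
\begin{align}
 \int|A(f,g)|^2\,dz&=\|f\|^2\|g\|^2, \label{eq:moyal}\\
 \int G\,|A(f,g)|^2\,dz&=\int|\wti f|^2|\wti g|^2\,dz, \label{eq:exchange}\\
 \int|U_tf|^2|U_tg|^2\,dx&=\frac1{2\pi}\int|A(f,g)(-2tk,k)|^2\,dk. \label{eq:slice}
\end{align}

\begin{lem}[Key inequality, continuous case]\label{lem:key}
Let $\mu$ have a density $0\le\psi\in L^2(\R)$. For every $\veps>0$ there is $C_\veps<\infty$ such that, for all $f,g\in L^2(\R)$,
\begin{equation}\label{eq:key}
 I(f,g)\le2\veps\|f\|^2\|g\|^2+C_\veps\int|\wti f|^2|\wti g|^2\,dz .
\end{equation}
\end{lem}

\begin{proof}
Integrate \eqref{eq:slice} against $\psi(t)\,dt$ and substitute $y=-2tk$ for fixed $k\ne0$. This gives
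\begin{equation}\label{eq:weight}
 I(f,g)=\int W\,|A(f,g)|^2\,dz,\qquad W(y,k):=\frac{1}{2|k|}\,\psi\Big(-\frac{y}{2k}\Big).
\end{equation}
By the same substitution, with $a_+=\max(a,0)$,
\[
 \int(W-\veps)_+\,dz=\frac1{2\pi}\iint\big(\psi(t)-2\veps|k|\big)_+\,dk\,dt=\frac{\|\psi\|_{L^2}^2}{4\pi\veps}<\infty .
\]
Since $G>0$, dominated convergence lets us choose $C_\veps$ so large that the function $R:=(W-\veps-C_\veps G)_+$ has $\int R\,dz\le\veps$. Now insert
\[
 W\le\veps+R+C_\veps G
\]
into \eqref{eq:weight}. Use \eqref{eq:moyal} for the first term, $|A(f,g)|\le\|f\|\|g\|$ for the second, and \eqref{eq:exchange} for the third.
\end{proof}

The next proposition lists all that the existence proof needs to know about the functional.

\begin{prop}\label{prop:three}
Under the assumptions of Theorem \ref{thm:cont} or Theorem \ref{thm:discr}:
\begin{enumerate}
\item[(i)] $0<P<\infty$, and $Q(\tau_wf)=Q(f)$ for all $w$ and $f$.
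\item[(ii)] If $(f_n)$ is bounded in $H$ and $\sup_z|\wti f_n(z)|\to0$, then $Q(f_n)\to0$.
\item[(iii)] If $g_n\to0$ weakly in $H$, then $I(f,g_n)\to0$ for every $f\in H$.
\end{enumerate}
\end{prop}

\begin{proof}
In both cases $P>0$, because $\mu\ne0$ and $U_tf\neq0$ whenever $f\ne0$.

\emph{Continuous case.} By \eqref{eq:moyal} we have $\int|\wti f|^2\,dz=\|f\|^2$, so \eqref{eq:key} yields
\[
 Q(f)\le2\veps\|f\|^4+C_\veps\|f\|^2\sup_z|\wti f(z)|^2 .
\]
This shows $P<\infty$ and, since $\veps$ is arbitrary, also (ii). The operators $\tau_z$ and $\tau_w$ commute up to a phase. Hence $|A(\tau_wf,\tau_wf)|=|A(f,f)|$, and the invariance of $Q$ follows from \eqref{eq:weight}. In (iii), the functions $\wti g_n$ are uniformly bounded and tend to zero pointwise, so $\int|\wti f|^2|\wti g_n|^2\,dz\to0$ by dominated convergence. Now let $n\to\infty$ and then $\veps\to0$ in \eqref{eq:key}.

\emph{Discrete case.} Shifts commute with $U_t$, so $Q$ is invariant. By unitarity,
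\[
 Q(f)\le\|f\|^2\int\|U_tf\|_\infty^2\,\mu(dt)\qquad\text{and}\qquad\|U_tf\|_\infty\le\|f\| ,
\]
whence $P\le\mu(\R)$. Since $\Delta$ has norm at most $4$ on $l^\infty(\Z)$, the exponential series also gives $\|U_tf\|_\infty\le e^{4|t|}\|f\|_\infty$, and (ii) follows by dominated convergence in $t$. In (iii), the functions $U_tg_n(x)=\la U_{-t}\delta_x,g_n\ra$ are uniformly bounded and tend to zero pointwise, while $|U_tf(x)|^2$ is integrable with respect to $dx\,\mu(dt)$. Dominated convergence applies once more.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:cont} and \ref{thm:discr}]
By homogeneity it is enough to take $\lambda=1$. Let $\|f_n\|=1$ and $Q(f_n)\to P$. Since $P>0$, Proposition \ref{prop:three}(ii), applied to subsequences, shows that there are $c>0$ and points $z_n$ with $|\wti f_n(z_n)|\ge c$ for all large $n$. Replacing $f_n$ by $\tau_{z_n}^{-1}f_n$ we obtain a maximizing sequence with $|\la\gamma,f_n\ra|\ge c$ for large $n$.

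Every subsequence has a further subsequence, still called $(f_n)$, with a weak limit $f$, and $f\ne0$ because $|\la\gamma,f\ra|\ge c$. Put $m:=\|f\|^2\in(0,1]$ and $r_n:=f_n-f$. Then $r_n\to0$ weakly and $\|r_n\|^2\to1-m$. For $a,b\ge0$ we have
\[
 (a+b)^4\le a^4+b^4+7ab\,(a^2+b^2).
\]
Taking $a=|U_tf|$ and $b=|U_tr_n|$, integrating, and using the Cauchy--Schwarz inequality, we get
\[
 Q(f_n)\le Q(f)+Q(r_n)+7\,I(f,r_n)^{1/2}\big(Q(f)^{1/2}+Q(r_n)^{1/2}\big).
\]
The last term tends to zero by Proposition \ref{prop:three}(iii), since $Q(r_n)\le P\|r_n\|^4$ is bounded. Therefore
\[
 P\le Q(f)+P(1-m)^2\le Pm^2+P(1-m)^2=P-2Pm(1-m).
\]
As $0<P<\infty$ and $0<m\le1$, this forces $m=1$ and $Q(f)=P$. So $f$ is a maximizer and $\|f_n-f\|\to0$, which proves both existence and relative compactness.

Finally, let $f$ be any maximizer with $\|f\|=1$. By H\"older's inequality,
\[
 |\calQ(g,f,f,f)|\le Q(g)^{1/4}Q(f)^{3/4}\le P\|g\| .
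\]
The Riesz representation theorem gives $h\in H$ with $\|h\|\le P$ and $\calQ(g,f,f,f)=\la g,h\ra$ for all $g$. Since $\la f,h\ra=Q(f)=P$, we find $\|h-Pf\|^2=\|h\|^2-P^2\le0$. Thus $h=Pf$, which is \eqref{eq:EL} with $\omega=P$. For general $\lambda$, multiplying $f$ by $\sqrt\lambda$ turns $\omega$ into $P\lambda=P_\lambda/\lambda$.
\end{proof}

\appendix
\section{Shifts, boosts, and Plancherel's theorem}\label{app}
Formula \eqref{eq:moyal} is Moyal's identity \cite{Groechenig}, and \eqref{eq:exchange} is a consequence of Sussman's formula \cite{Sussman} for the Fourier transform of a product of ambiguity functions. Formula \eqref{eq:slice} expresses the known fact that Fourier transforms of intensities are slices of the ambiguity function; see \cite{Jaming} for the version with fractional Fourier transforms. We prove all three from Plancherel's theorem in the form
\begin{equation}\label{eq:plancherel}
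 \frac1{2\pi}\int\Big|\int e^{-ikx}h(x)\,dx\Big|^2dk=\int|h(x)|^2\,dx,\qquad h\in L^1(\R),
\end{equation}
where the two sides may both be infinite.

\begin{lem}\label{lem:identities}
The identities \eqref{eq:moyal}, \eqref{eq:exchange} and \eqref{eq:slice} hold for all $f,g\in L^2(\R)$ and $t\in\R$.
\end{lem}

\begin{proof}
For \eqref{eq:moyal}, apply \eqref{eq:plancherel} to $h(x)=f(x)\ol{g(x-y)}$ and integrate over $y$.

For \eqref{eq:exchange}, set
\[
 F(y,s):=\int f(x)\,\ol{g(x-y)}\,\gamma(x-s)\,\gamma(x-y-s)\,dx .
\]
For fixed $y$, both $F(y,\cdot)$ and $F(\cdot,y)$ are convolutions of two $L^1$ functions. Writing each of the following products as a double integral over $x$ and $x'=x-s$, we see that at $z=(y,k)$
\[
 A(f,g)\,\ol{A(\gamma,\gamma)}=\int e^{-iks}F(y,s)\,ds,\qquad
 A(f,\gamma)\,\ol{A(g,\gamma)}=\int e^{-iks}F(s,y)\,ds .
\]
By \eqref{eq:plancherel}, both sides of \eqref{eq:exchange} therefore equal $\iint|F|^2\,dy\,ds$.

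For \eqref{eq:slice}, we use the Galilei relation
\[
 U_t^{-1}\big(e^{ik\,\cdot}\,U_tg\big)=e^{itk^2}\,\tau_{(-2tk,k)}\,g ,
\]
which holds because both sides have the Fourier transform $\eta\mapsto e^{it(2k\eta-k^2)}\,\widehat g(\eta-k)$. It gives
\[
 \int e^{-ikx}\,U_tf\;\ol{U_tg}\,dx=\la e^{ik\,\cdot}U_tg,\,U_tf\ra=e^{-itk^2}A(f,g)(-2tk,k),
\]
and \eqref{eq:plancherel} with $h=U_tf\,\ol{U_tg}$ completes the proof.
\end{proof}

\end{document}
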